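\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Af}{\mathcal{A}(\mathcal{D}_{f})}
\newcommand{\Ag}{\mathcal{A}(\mathcal{D}_{g})}
\newcommand{\Fn}{\mathbb{F}_{n}^{+}}

\begin{document}

\title[Linearity of isomorphisms of domain algebras]{A short proof of the
linearity theorem for noncommutative domain algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arias and Latr\'{e}moli\`{e}re proved that a completely isometric isomorphism
between two of Popescu's noncommutative domain algebras is linear in the
generators if it preserves the zero character. This paper deduces their
theorem from one sum of squares, with no complex analysis and no dilation
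theory. The argument applies to every bounded isomorphism which preserves the
zero character and which, like its inverse, does not increase the norms of
the generators.
\end{abstract}

\maketitle

\section{Introduction}

Popescu \cite{Po-domain} attached to each positive regular free power series
an operator algebra generated by weighted shifts, called its noncommutative
domain algebra. The classification of these algebras rests on the main result
of Arias and Latr\'{e}moli\`{e}re \cite[Theorem 3.18]{AL1}: a completely
isometric isomorphism which preserves the zero character acts on the
generators by an invertible scalar matrix. This paper gives an elementary
proof of that theorem. The idea is to normalize the $n$ generators of each
algebra, and to apply their images under the isomorphism and its inverse to
the vacuum vector. The squared lengths of the resulting $2n$ vectors add up
to at most $2n$. Their components of degree one form two mutually inverse
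matrices, and so already contribute at least $2n$. All other components must
therefore vanish.

The proof in \cite{AL1} uses Popescu's von Neumann inequality to turn the
isomorphism into biholomorphic maps between domains of matrices of every
size. It then applies Cartan's linearity theorem to each of them, and
separates the coefficients of different words by a combinatorial argument.
Popescu \cite{Po-class} gave another proof, for a larger class of domains
which we do not treat, by means of Berezin transforms and noncommutative
Cartan theorems. Further theorems of Cartan type appear in \cite{HKM,MT}.

The closest earlier argument is that of Shalit and Solel \cite[Lemma 9.6 and
Theorem 9.7]{SS}, for the algebras of subproduct systems. From them we take
the idea of splitting the image of a generator into a linear part and a
remainder, and of detecting the remainder on the vacuum vector. They first
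compute the operator norm of every homogeneous element, and then obtain a
contradiction by using the isometry both on a generator and on the linear
part of its image. This could be adapted to domain algebras with the help of
\cite[Lemma 4.2]{AL1}. Our contribution is to replace both steps by the
single inequality \eqref{squares}. It needs no operator norms except those of
the generators, and it shows at the same time that the normalized matrix is
unitary, which is \cite[Corollary 4.5]{AL1}.

Section 2 recalls the definitions. Section 3 contains the whole proof, which
relies on no result from the papers above. Section 4 is not needed for the
proof. It shows that our hypothesis is strictly weaker than isometry, and it
recovers the defining series from an isometric isomorphism preserving the
zero character.

Throughout, homomorphisms are unital and complex linear, and inner products
are linear in the first variable. For a scalar matrix $A$ we write
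$\Vert A\Vert _{2}^{2}=\operatorname{tr}(A^{\ast }A)=\sum |A_{ij}|^{2}$.

\section{Background}

\subsection{Weighted Shifts on the Full Fock Space}

Let $\Fn$ be the set of words in the letters $1,\ldots ,n$. We write $e$ for
the empty word and $|\alpha |$ for the length of $\alpha $. For
$\alpha =i_{1}\cdots i_{k}$ we put $X_{\alpha }=X_{i_{1}}\cdots X_{i_{k}}$,
with $X_{e}=1$, and likewise for operators. The full Fock space
$\ell ^{2}(\Fn)$ has the orthonormal basis $(\delta _{\alpha })$, and
$\delta _{e}$ is its vacuum vector. We identify $\mathbb{C}^{n}$ with the
span of $\delta _{1},\ldots ,\delta _{n}$, and we denote the orthogonal
projection onto this span by $P$.

\begin{definition}
A formal series $f=\sum a_{\alpha }X_{\alpha }$ in $n$ noncommuting
variables is \emph{positive regular} if all $a_{\alpha }\geq 0$, $a_{e}=0$,
$a_{1},\ldots ,a_{n}>0$, and
$\sup_{k\geq 1}(\sum_{|\alpha |=k}a_{\alpha }^{2})^{1/k}<\infty $.
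\end{definition}

For such an $f$, write $(1-f)^{-1}=\sum b_{\alpha }X_{\alpha }$. Thus
$b_{e}=1$, and for $\alpha \neq e$ the number $b_{\alpha }$ is the sum of
$a_{\gamma _{1}}\cdots a_{\gamma _{j}}$ over all factorizations
$\alpha =\gamma _{1}\cdots \gamma _{j}$ into nonempty words. In particular
$b_{i}=a_{i}$ and $b_{\alpha }>0$. Keeping only those factorizations of
$\alpha \beta $ which have a cut between $\alpha $ and $\beta $, we get:
\begin{equation}
b_{\alpha }b_{\beta }\leq b_{\alpha \beta }.  \label{weights}
\end{equation}

\begin{definition}[Popescu \cite{Po-domain}]
The weighted shifts of $f$ are the operators $W_{1},\ldots ,W_{n}$ on
$\ell ^{2}(\Fn)$ given by
$W_{i}\delta _{\beta }=\sqrt{b_{\beta }/b_{i\beta }}\,\delta _{i\beta }$. The
\emph{noncommutative domain algebra} $\Af$ is the norm closed linear span of
the monomials $W_{\alpha }$, $\alpha \in \Fn$.
\end{definition}

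The monomials act by
$W_{\alpha }\delta _{\beta }=\sqrt{b_{\beta }/b_{\alpha \beta }}\,
\delta _{\alpha \beta }$. We normalize the generators by setting
$V_{i}=\sqrt{a_{i}}\,W_{i}$. By \eqref{weights}, $V_{i}$ sends the basis to
orthogonal vectors of length at most one, and we have:
\begin{equation}
V_{i}\delta _{e}=\delta _{i},\qquad \Vert V_{i}\Vert =1.  \label{normalized}
\end{equation}
When two series $f$ and $g$ are present, we tell their coefficients and
shifts apart by superscripts.

\subsection{The Zero Character}

The continuous functional
$\varepsilon (x)=\langle x\delta _{e},\delta _{e}\rangle $ equals $1$ at the
identity and vanishes on all other monomials. It is therefore a character of
$\Af$, called the \emph{zero character}. For a bounded homomorphism
$\Phi :\Af\rightarrow \Ag$, the value at the origin of the dual map of
\cite{AL1} is:
\begin{equation*}
\widehat{\Phi }_{1}(0)=\bigl( \varepsilon (\Phi (W_{1}^{f})),\ldots
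,\varepsilon (\Phi (W_{n}^{f}))\bigr) .
\end{equation*}
A continuous character is determined by its values on the generators, so the
condition $\widehat{\Phi }_{1}(0)=0$ is equivalent to
$\varepsilon \circ \Phi =\varepsilon $.

\section{Isomorphisms preserving the zero character}

From now on, $f$ and $g$ are positive regular series in $n$ and $m$
variables, respectively.

\subsection{The Vacuum Vector}

We need two standard facts, both of which are checked on monomials. The
first is that the vacuum vector is separating.

\begin{lemma}
\label{Separating}If $x\in \Af$ and $x\delta _{e}=0$, then $x=0$.
\end{lemma}

\begin{proof}
For each word $\beta $, the formula
$R_{\beta }\delta _{\alpha }=\sqrt{b_{\alpha }b_{\beta }/b_{\alpha \beta }}\,
\delta _{\alpha \beta }$ defines a contraction, by \eqref{weights}. The
identity $x\delta _{\beta }=R_{\beta }x\delta _{e}$ holds for
$x=W_{\alpha }$, hence for all $x\in \Af$. The lemma follows.
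\end{proof}

The second is the chain rule for the derivative at the origin, which is the
bounded linear map:
\begin{equation*}
D:\Af\longrightarrow \mathbb{C}^{n},\qquad Dx=Px\delta _{e}.
\end{equation*}
Note that $DV_{i}=\delta _{i}$, and that $DW_{\alpha }=0$ when
$|\alpha |\neq 1$.

\begin{lemma}
\label{Chain}Let $\Phi :\Af\rightarrow \Ag$ be a bounded homomorphism with
$\varepsilon \circ \Phi =\varepsilon $, and let $A$ be the $m\times n$ matrix
whose $i$th column is $D\Phi (V_{i}^{f})$. Then $D\circ \Phi =A\circ D$.
\end{lemma}

\begin{proof}
The rule $D(xy)=\varepsilon (x)Dy+\varepsilon (y)Dx$ holds for monomials,
hence for all $x,y$. If $|\alpha |\geq 2$, then $\Phi (W_{\alpha }^{f})$ is a
product of two elements of $\ker \varepsilon $, so $D$ annihilates it. Thus
$D\circ \Phi $ and $A\circ D$ both vanish on these monomials. They also both
vanish at $1$, and they agree on each $V_{i}^{f}$. By linearity and
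continuity they are equal.
\end{proof}

\subsection{The Linearity Theorem}

Every isometric isomorphism satisfies hypothesis \eqref{hyp} below, so the
next statement contains \cite[Theorem 3.18]{AL1}.

\begin{theorem}
\label{Linear}Let $\Phi :\Af\rightarrow \Ag$ be a bounded isomorphism such
that $\widehat{\Phi }_{1}(0)=0$ and:
\begin{equation}
\Vert \Phi (V_{i}^{f})\Vert \leq 1\quad (i\leq n),\qquad \Vert \Phi
^{-1}(V_{j}^{g})\Vert \leq 1\quad (j\leq m).  \label{hyp}
\end{equation}
Then $m=n$, and there is a unitary matrix $[u_{ij}]$ such that
$\Phi (V_{i}^{f})=\sum_{j}u_{ij}V_{j}^{g}$ for all $i$. Consequently:
\begin{equation*}
\Phi (W_{i}^{f})=\sum_{j=1}^{n}M_{ij}W_{j}^{g}\qquad (i=1,\ldots ,n),
\end{equation*}
where $M$ is the invertible matrix with entries
$M_{ij}=(a_{i}^{f})^{-1/2}\,u_{ij}\,(a_{j}^{g})^{1/2}$.
\end{theorem}

\begin{proof}
The inverse $\Phi ^{-1}$ is bounded and preserves $\varepsilon $. Let $A$ and
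$B$ be the matrices which Lemma \ref{Chain} assigns to $\Phi $ and
$\Phi ^{-1}$. Then $BAD=D$ on $\Af$ and $ABD=D$ on $\Ag$. Both maps $D$ are
onto, so $BA=I_{n}$ and $AB=I_{m}$. Hence $m=n$, and:
\begin{equation*}
\Vert A-B^{\ast }\Vert _{2}^{2}=\Vert A\Vert _{2}^{2}+\Vert B\Vert
_{2}^{2}-2\operatorname{Re}\operatorname{tr}(BA)=\Vert A\Vert _{2}^{2}+\Vert
B\Vert _{2}^{2}-2n.
\end{equation*}
Put $\xi _{i}=\Phi (V_{i}^{f})\delta _{e}$ and
$\eta _{i}=\Phi ^{-1}(V_{i}^{g})\delta _{e}$. These vectors have length at
most one by \eqref{hyp}, and $P\xi _{i}$ and $P\eta _{i}$ are the $i$th
columns of $A$ and $B$. By Pythagoras' theorem:
\begin{equation}
\begin{split}
2n\geq \sum_{i=1}^{n}\bigl( \Vert \xi _{i}\Vert ^{2}+\Vert P\eta _{i}\Vert
^{2}\bigr) & =\Vert A\Vert _{2}^{2}+\Vert B\Vert _{2}^{2}+\sum_{i=1}^{n}\Vert
\xi _{i}-P\xi _{i}\Vert ^{2} \\
& =2n+\Vert A-B^{\ast }\Vert _{2}^{2}+\sum_{i=1}^{n}\Vert \xi _{i}-P\xi
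_{i}\Vert ^{2}.
\end{split}
\label{squares}
\end{equation}
Therefore $A^{\ast }=B=A^{-1}$, and $\xi _{i}=P\xi _{i}$ for all $i$. Set
$u_{ij}=A_{ji}$. The matrix $[u_{ij}]$ is unitary, and the operators
$\Phi (V_{i}^{f})$ and $\sum_{j}u_{ij}V_{j}^{g}$ both send $\delta _{e}$ to
$\sum_{j}u_{ij}\delta _{j}$. They are equal by Lemma \ref{Separating}.
\end{proof}

\section{Applications and Examples}

\subsection{An Isomorphism Which Is Not Isometric}

Theorem \ref{Linear} covers more isomorphisms than \cite[Theorem 3.18]{AL1},
even in one variable.

\begin{example}
Let $f=X+2X^{2}$ and $g=X+4X^{3}$, and index words by their length. The
numbers $s_{k}=2^{-k}b_{k}^{f}$ and $t_{k}=2^{-k}b_{k}^{g}$ satisfy:
\begin{equation*}
s_{k}=\tfrac{1}{2}(s_{k-1}+s_{k-2})\quad (k\geq 2),\qquad
t_{k}=\tfrac{1}{2}(t_{k-1}+t_{k-3})\quad (k\geq 3).
\end{equation*}
Their initial values are $1,\frac{1}{2}$ and $1,\frac{1}{2},\frac{1}{4}$, so
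they all lie in $[\frac{1}{4},1]$. Hence
$S\delta _{k}=(b_{k}^{f}/b_{k}^{g})^{1/2}\delta _{k}$ defines a bounded
invertible operator, and $SW^{f}=W^{g}S$. The isomorphism
$\Phi (x)=SxS^{-1}$ sends $V^{f}=W^{f}$ to $V^{g}=W^{g}$, so it satisfies the
hypotheses of Theorem \ref{Linear}. It is not contractive: since
$b_{2}^{f}=3$ and $b_{2}^{g}=1$, it sends $(W^{f})^{2}$, of norm $1/\sqrt{3}$,
to $(W^{g})^{2}$, of norm $1$.
\end{example}

\subsection{Recovering the Series}

Call $f$ \emph{normalized} if $a_{1}=\cdots =a_{n}=1$. The substitution
$X_{i}\mapsto X_{i}/a_{i}$ normalizes $f$ and replaces $W_{i}$ by $V_{i}$, so
it changes neither the algebra nor its zero character.

Arias and Latr\'{e}moli\`{e}re \cite{AL2,AL3} proved that the normalized
series, up to a permutation of the variables, classifies these algebras up to
completely isometric isomorphism. Their result makes no assumption on the
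zero character. Under that assumption, Theorem \ref{Linear} gives a quick
proof which only needs an isometry. The unitary $\Gamma $ below is the
analogue of the one in \cite[Theorem 9.7]{SS}.

\begin{theorem}
\label{Symbol}Let $f$ and $g$ be normalized. There is an isometric
isomorphism $\Phi :\Af\rightarrow \Ag$ with $\widehat{\Phi }_{1}(0)=0$ if and
only if $m=n$ and $g=f(X_{\sigma (1)},\ldots ,X_{\sigma (n)})$ for some
permutation $\sigma $. Every such $\Phi $ is implemented by a unitary, and is
thus completely isometric.
\end{theorem}

\begin{proof}
Permutations act on words letter by letter. Given $\sigma $ as in the
statement, the unitary $\delta _{\alpha }\mapsto \delta _{\sigma (\alpha )}$
conjugates $W_{i}^{f}$ to $W_{\sigma (i)}^{g}$, and so provides $\Phi $.

Conversely, let $\Phi $ be given. By Theorem \ref{Linear} we have $m=n$,
$\Phi (W_{i}^{f})=\sum_{j}u_{ij}W_{j}^{g}$ and
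$\Phi ^{-1}(W_{j}^{g})=\sum_{i}\overline{u_{ij}}W_{i}^{f}$. If $x$ is a
homogeneous polynomial in the shifts, then the vectors
$x\delta _{\beta }=R_{\beta }x\delta _{e}$ have disjoint supports and length
at most $\Vert x\delta _{e}\Vert $. Hence
$\Vert x\Vert =\Vert x\delta _{e}\Vert $, as observed in
\cite[Lemma 4.2]{AL1}. Since $\Phi $ is isometric and preserves degrees, and
vectors of different degrees are orthogonal, we get
$\Vert \Phi (p)\delta _{e}\Vert =\Vert p\delta _{e}\Vert $ for every
polynomial $p$ in the shifts. The map
$p\delta _{e}\mapsto \Phi (p)\delta _{e}$ has dense domain and dense range,
so it extends to a unitary $\Gamma $. For polynomials $p,q$ we have
$\Gamma pq\delta _{e}=\Phi (p)\Gamma q\delta _{e}$, whence
$\Phi (x)=\Gamma x\Gamma ^{\ast }$ for all $x$.

As $\det [u_{ij}]\neq 0$, there is a permutation $\sigma $ with
$u_{i\sigma (i)}\neq 0$ for all $i$. Fix $\alpha =i_{1}\cdots i_{k}$ and put
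$c=\prod_{l}u_{i_{l}\sigma (i_{l})}\neq 0$. The coefficient of
$W_{\sigma (\alpha )}^{g}$ in $\Phi (W_{\alpha }^{f})$ is $c$, and that of
$W_{\alpha }^{f}$ in $\Phi ^{-1}(W_{\sigma (\alpha )}^{g})$ is
$\overline{c}$. Therefore:
\begin{equation*}
\frac{c}{b_{\sigma (\alpha )}^{g}}=\bigl\langle \Gamma W_{\alpha }^{f}\delta
_{e},W_{\sigma (\alpha )}^{g}\delta _{e}\bigr\rangle =\bigl\langle W_{\alpha
}^{f}\delta _{e},\Gamma ^{-1}W_{\sigma (\alpha )}^{g}\delta
_{e}\bigr\rangle =\frac{c}{b_{\alpha }^{f}}.
\end{equation*}
So the substitution $X_{i}\mapsto X_{\sigma (i)}$ carries $(1-f)^{-1}$ to
$(1-g)^{-1}$, and hence $f$ to $g$.
\end{proof}

\begin{example}
The test series of \cite{AL1} are $f=X_{1}+X_{2}+X_{1}X_{2}$ and
$g=X_{1}+X_{2}+\frac{1}{2}(X_{1}X_{2}+X_{2}X_{1})$. Both are normalized, and
only $g$ is unchanged when the variables are exchanged. By Theorem
\ref{Symbol}, no isometric isomorphism between their algebras preserves the
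zero character. Isomorphisms which move it are a separate matter, which
\cite{AL1} settles for this pair with Thullen's theorem.
\end{example}

\end{document}
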